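# One Norm for Many Models: Minimax Optimal Convex Regularization for Multi-Response Tensor Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study norm-regularized least squares for tensor regression with multiple responses and dependent Gaussian covariates. Raskutti, Yuan and Chen bounded its risk for weakly decomposable regularizers, and asked whether any convex regularizer is minimax optimal for low-rank tensors. We prove a stronger risk bound that needs no decomposability. For every countable list of seminorms with prior weights $\pi_m$, there is a single norm whose complexity at every tensor is at most a constant times the best in the list, plus a term of order $\log(1/\pi_m)$. In particular, one convex program attains the model selection rate on any countable union of subspaces. We also give an explicit norm with the minimax rate $(\prod_k r_k+\sum_k r_kd_k)/n$ at Tucker ranks $(r_1,\dots,r_N)$, which answers their question for tensors of every order. Together these results yield one norm, depending only on the dimensions, that is rate optimal for all Tucker ranks and all levels of slice sparsity. The results are statistical, and no efficient algorithm is claimed.

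## 1 Introduction

Estimation in high dimensions relies on structure, and there are two standard ways to use it. Model selection searches a list of candidate models and pays only for the dimension and description length of the right one (Birgé and Massart, 2001). Convex regularization replaces the search by a norm. For sparse vectors and low-rank matrices, this loses nothing in rate. For higher-order tensors, which carry several structures at once, the familiar norms do lose. We show that the loss comes from those particular norms and is not forced by convexity.

We observe covariates $X^{(i)}\in\mathbb R^{d_1\times\cdots\times d_M}$ and responses $Y^{(i)}=\langle X^{(i)},T\rangle+\epsilon^{(i)}\in\mathbb R^{d_{M+1}\times\cdots\times d_N}$, for $i=1,\dots,n$. Put $p=d_1\cdots d_M$ and $q=d_{M+1}\cdots d_N$. Stacking the samples as rows and viewing $T\in\mathbb R^{d_1\times\cdots\times d_N}$ as a $p\times q$ matrix gives
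$$Y=XT+E.\tag{1}$$
The entries of $E$ are independent $N(0,\sigma^2)$ variables, independent of $X$. The samples may be dependent, and we assume only that
$$\operatorname{vec}(X)\sim N(0,\Sigma),\qquad c_\ell^2I\preceq\Sigma\preceq c_u^2I,\qquad \kappa:=c_u/c_\ell<\infty.\tag{2}$$
For a norm $\mathcal R$ and $\lambda>0$, the estimate is any
$$\widehat T\in\arg\min_A\Big\{\frac1{2n}\|Y-XA\|_F^2+\lambda\mathcal R(A)\Big\}.\tag{3}$$

The main theorem of Raskutti, Yuan and Chen (2019), henceforth RYC, bounds the error of (3) when $\mathcal R$ is weakly decomposable. For a $d\times d\times d$ tensor with Tucker ranks $r$, it gives the rate $rd^2/n$ for the sum of matricized nuclear norms and $r^2d/n$ for the tensor nuclear norm. The minimax rate is $(r^3+rd)/n$, and their Section 3.2 leaves open whether a convex regularizer can attain it.

That rate has since been attained by nonconvex methods (Zhang et al., 2020; Han, Willett and Zhang, 2022; Luo and Zhang, 2024). On the convex side, sums and maxima of the standard norms are known to be suboptimal for simultaneous structures (Mu et al., 2014; Oymak et al., 2015; Kliesch, Szarek and Jung, 2019). Guan, Jiang and Li (2025) sharpened the decomposability theory of the tensor nuclear norm, but Proposition 1 below shows that $r^2d$ is intrinsic to that norm. Traonmilin, Gribonval and Vaiter (2024) and Metya, Leong and Soh (2026) study optimal convex regularizers under other criteria, based on restricted isometry and on volume respectively. To our knowledge, the question of RYC has remained open.

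We make two main contributions. Theorem 1 shows that any countable list of seminorms can be merged into one norm that competes with all of them, at every parameter. Theorem 2 gives an explicit optimal norm for prescribed Tucker ranks. The main difficulty in Theorem 1 is that one convex function must have large subdifferentials on many unrelated sets. We overcome it with an inequality for the Gaussian measure of Minkowski sums (Lemma 3) and a fixed point argument.

Section 2 introduces the complexity measure and the regularizers. Section 3 states the general bounds, and Section 4 applies them to specific problems. Proofs are in Section 5, and the standard results they use are stated in the Appendix.

## 2 Methodology

Throughout, $G$ is a standard Gaussian tensor with law $\gamma$, distances are Frobenius distances, and $\|A\|_n^2=\|XA\|_F^2/n$. The positive constants $c,C$ are absolute, while $c_N,C_N$ depend only on $N$. For a closed convex set $K$ and a convex function $\mathcal R$, let
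$$\delta(K)=\mathbb E\operatorname{dist}^2(G,K),\qquad \delta(\mathcal R,T)=\delta(\partial\mathcal R(T)),$$
with $\delta(\emptyset)=\infty$. This quantity is standard in convex recovery (see, e.g., Amelunxen et al., 2014). Oymak and Hassibi (2016) showed that it equals the supremum over $\sigma$ of the mean squared error, divided by $\sigma^2$, of the proximal map of $\sigma\mathcal R$ applied to $T+\sigma G$.

### 2.1 Decomposable regularizers

A norm $\mathcal R$ is weakly decomposable for subspaces $\mathcal A_0\subseteq\mathcal A$ if, for some $c_{\mathcal R}\in(0,1]$,
$$\mathcal R(B+A)\ge\mathcal R(B)+c_{\mathcal R}\mathcal R(A)\qquad\text{for all }B\in\mathcal A_0,\ A\in\mathcal A^\perp.$$
This is the form of the condition used in the proof of RYC. Let $w=\mathbb E\mathcal R^*(G)$, where $\mathcal R^*$ is the dual norm, and let $s(\mathcal A)=\sup_{A\in\mathcal A\setminus\{0\}}\mathcal R^2(A)/\|A\|_F^2$.

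**Lemma 1.** *For such a norm and every $T\in\mathcal A_0$,*
$$\delta\big((2w/c_{\mathcal R})\mathcal R,\,T\big)\le\big(1+4w\sqrt{s(\mathcal A)}/c_{\mathcal R}\big)^2.$$

### 2.2 Subspace regularizers

A known sparsity pattern, or any other known subspace, is easy to enforce.

**Lemma 2.** *Let $P$ be the orthogonal projection onto a subspace $\mathcal S$, and let $\mathcal R'$ be a seminorm on $\mathcal S$. Then $\mathcal R(A)=\mathcal R'(PA)+\sqrt{pq}\,\|A-PA\|_F$ satisfies $\delta(\mathcal R,T)\le\delta(\mathcal R',T)+1$ for $T\in\mathcal S$, where the right side is computed within $\mathcal S$. For $\mathcal R'=0$, the bound is $\dim\mathcal S+1$.*

### 2.3 Low-rankness regularizers

Let $\mathcal M_k$ denote mode-$k$ matricization. For $\mathbf r=(r_1,\dots,r_N)$ with $1\le r_k\le d_k$, put
$$\Theta(\mathbf r)=\{A:\operatorname{rank}\mathcal M_k(A)\le r_k\text{ for all }k\},\qquad \mathrm{df}(\mathbf r)=\prod_kr_k+\sum_kr_kd_k.$$
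With $a=\sqrt{8\{N+3+\log(4N+5)\}}$ and $\omega_k=2^{N+1}a\sqrt{\mathrm{df}(\mathbf r)/r_k}$, define
$$\mathcal N(A)=\sum_k\omega_k\|\mathcal M_k(A)\|_*,\qquad \mathcal R_{\mathbf r}(A)=\inf\Big\{\sum_i\mathcal N(A_i):A=\sum_iA_i,\ A_i\in\Theta(\mathbf r)\Big\},\tag{4}$$
where the infimum is over finite decompositions. Then $\mathcal R_{\mathbf r}$ is a norm, and $\mathcal R_{\mathbf r}\ge\mathcal N$ with equality on $\Theta(\mathbf r)$.

The device of restricting a regularizer to the model and convexifying again appears in Traonmilin, Gribonval and Vaiter (2024, Lemma 4), following earlier work of the first two authors. Richard, Obozinski and Vert (2014) use a related norm for sparse low-rank matrices. What is new here is the choice (4) and the proof of its optimality.

## 3 Risk Bounds for General Regularizers

Let $\mathcal R_1,\mathcal R_2,\dots$ be a finite or countable list of seminorms, with weights $\pi_m>0$ satisfying $\sum_m\pi_m\le1$. Define
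$$D(T)=1+\inf_m\big\{5\,\delta(\mathcal R_m,T)+4\log(1/\pi_m)\big\},$$
and set $\nu=2+\sqrt{\min\{p,q\}/n}$ and $\lambda_0=2\nu\sigma c_u/\sqrt n$.

**Theorem 1.** *There is a norm $\mathcal R$, depending only on the list and the weights, such that*

*(a) $\delta(\mathcal R,T)\le D(T)$ for every tensor $T$.*

*Suppose further that (1) and (2) hold, $t\ge1$, and $n\ge C\kappa^2\{D(T)+t\}$. Then the following hold with probability at least $1-6e^{-t}$.*

*(b) If $\lambda\ge\lambda_0$, the estimate (3) satisfies*
$$\max\big\{\|\widehat T-T\|_n^2,\ c_\ell^2\|\widehat T-T\|_F^2\big\}\le\frac{12\lambda^2}{c_\ell^2}\{D(T)+t\}.\tag{5}$$

*(c) Let $\mu=4\nu c_u/\sqrt q$, which does not involve $\sigma$. Every minimizer of $\|Y-XA\|_F+\mu\mathcal R(A)$ satisfies (5) with $\lambda=16\lambda_0$. In particular, it equals $T$ when $\sigma=0$.*

*Parts (b) and (c) also hold for any other norm $\mathcal R$, with $D(T)$ replaced by any upper bound on $\delta(\mathcal R,T)$.*

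By Lemma 1, the last sentence gives the rate $\sigma^2s(\mathcal A)w^2/n$ of Theorem 1 of RYC whenever $n\ge\min\{p,q\}$. Their requirement that $n$ be sufficiently large is replaced by an explicit one.

The principal new assertion is (a). For scalar responses and independent isotropic covariates, bounds in terms of $\delta(\mathcal R,T)$ were proved by Thrampoulidis, Oymak and Hassibi (2014). The loss in (c) is that of Belloni, Chernozhukov and Wang (2011).

The factor $\nu$ cannot be dropped for general norms. Take $p=q\gg n$, $\Sigma=I$, $T=0$ and $\mathcal R=4\sqrt p\,\|\cdot\|_*$, so that $\delta(\mathcal R,0)\le1$. With high probability, all $n$ singular values of $X$ and of $E/\sigma$ exceed $\sqrt p/2$. The optimality condition for (3) then gives $\|E-X\widehat T\|_{\rm op}\le8n\lambda$. Hence $\lambda\le\sigma\sqrt p/(32n)$ forces $\|\widehat T\|_n^2\ge\sigma^2p/16$.

### 3.1 Subspace regularizers

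Combining Theorem 1 with Lemma 2 gives a convex counterpart of model selection.

**Corollary 1.** *For any subspaces $\mathcal S_1,\mathcal S_2,\dots$ and weights as above, there is a norm $\mathcal R$ such that*
$$\delta(\mathcal R,T)\le5\dim\mathcal S_m+4\log(1/\pi_m)+6\qquad\text{for all }m\text{ and all }T\in\mathcal S_m.$$

No condition is placed on the angles between the subspaces or on the size of $T$. For example, take any dictionary of $J$ tensors, however coherent, and give each subset of size $s$ the weight $2^{-s}/\binom Js$. One norm then attains the rate $s\log(eJ/s)/n$ for all $s$-term combinations and all $s$. For the coordinate basis this is the rate of Slope (Bellec, Lecué and Tsybakov, 2018).

### 3.2 Low-rankness regularizers

The set $\Theta(\mathbf r)$ is in general not a countable union of subspaces, so it needs a separate argument.

**Theorem 2.** *For every $T\in\Theta(\mathbf r)$, we have $\delta(\mathcal R_{\mathbf r},T)\le C_N\,\mathrm{df}(\mathbf r)$.*

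The bound has no logarithmic factor and does not depend on the singular values of $T$. No scaling of the tensor nuclear norm achieves it.

**Proposition 1.** *Let $N=3$ and $d_1=d_2=d_3=d\ge r$. There is $T\in\Theta(r,r,r)$ such that $\delta(\tau\|\cdot\|_*,T)\ge cr^2d$ for all $\tau\ge0$.*

Thus $\mathcal R_{\mathbf r}$ improves on the tensor nuclear norm by a factor of order $\min\{r,d/r\}$, which reaches $\sqrt d$.

## 4 Specific Statistical Problems

### 4.1 Regression with unknown ranks and sparsity

For $1\le r_k\le s_k\le d_k$, let $\Theta(\mathbf r,\mathbf s)$ consist of those $A\in\Theta(\mathbf r)$ for which each $\mathcal M_k(A)$ has at most $s_k$ nonzero rows. Put
$$\mathrm{df}(\mathbf r,\mathbf s)=\prod_kr_k+\sum_kr_ks_k+\sum_ks_k\log(ed_k/s_k).$$

**Theorem 3.** *There is a norm, depending only on $d_1,\dots,d_N$, with the following property for all $\mathbf r$ and $\mathbf s$. Suppose that (1) and (2) hold with $T\in\Theta(\mathbf r,\mathbf s)$, that $n\ge C_N\kappa^2\mathrm{df}(\mathbf r,\mathbf s)$, and that $n\ge\min\{p,q\}$. Then (3) with $\lambda=6\sigma c_u/\sqrt n$ satisfies*
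$$\|\widehat T-T\|_F^2\le C_N\frac{\sigma^2c_u^2}{c_\ell^4}\,\frac{\mathrm{df}(\mathbf r,\mathbf s)}n\tag{6}$$
*with probability at least $1-6e^{-\mathrm{df}(\mathbf r,\mathbf s)}$. Conversely, if $r_k\le\prod_{j\ne k}r_j$ for all $k$, then*
$$\inf_{\widetilde T}\sup_{T\in\Theta(\mathbf r,\mathbf s)}\mathbb P\Big\{\|\widetilde T-T\|_F^2\ge c_N\frac{\sigma^2}{c_u^2}\,\frac{\mathrm{df}(\mathbf r,\mathbf s)}n\Big\}\ge c,$$
*where the infimum is over all estimators.*

The Tucker ranks of any tensor of order at least two satisfy the condition in the converse. Neither the norm nor $\lambda$ depends on $\mathbf r$ or $\mathbf s$. For $N=2$, the theorem covers simultaneously sparse and low-rank matrices. This is consistent with the negative results of Oymak et al. (2015), which concern combinations of the individual norms.

The regularizers of RYC for entries, fibers and slices, scaled as in Lemma 1, can be appended to the list used in the proof. The resulting norm attains their rates as well.

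### 4.2 Regression with many covariates and many responses

Without sparsity, the condition $n\ge\min\{p,q\}$ in Theorem 3 is automatic for $N\le3$. For higher orders it may be restrictive, and the explicit norm does not need it.

**Theorem 4.** *Suppose that (1) and (2) hold with $T\in\Theta(\mathbf r)$, and that $n\ge C_N\kappa^2\mathrm{df}(\mathbf r)$. With probability at least $1-3e^{-\min_kd_k}$, the estimate (3) with $\mathcal R=\mathcal R_{\mathbf r}$ and $\lambda=4\sigma c_u/\sqrt n$ satisfies (6) with $\mathrm{df}(\mathbf r)$ in place of $\mathrm{df}(\mathbf r,\mathbf s)$.*

These results have three limitations. The norm in Theorem 1 comes from an existence argument, and we know no polynomial-time algorithm for it or for (4). The independence of $X$ and $E$, which the proof of RYC also uses, excludes autoregressions. Finally, for CP rank $r$ we obtain the rate $r\sum_kd_k/n$ only when $r^{N-1}\lesssim\sum_kd_k$.

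## 5 Proofs

### 5.1 Proof of Theorem 1

The proof has four steps.

- Averaging a convex set of large $\delta$ with one of small $\delta$ increases its Gaussian measure (Lemma 3).
- This allows us to give good subdifferentials to finitely many points at once (Lemma 4).
- A limiting argument produces the norm, proving (a).
- Two probabilistic estimates turn (a) into (b) and (c).

We write $|\cdot|$ for the Frobenius norm on the tensor space.

**Lemma 3.** *Let $\Omega$ be closed and convex with $\gamma(\Omega)>0$, and let $K$ be nonempty, compact and convex. Then*
$$\gamma\Big(\tfrac12\Omega+\tfrac1{\sqrt2}K\Big)\ge\gamma(\Omega)\exp\Big\{\frac{\delta(\Omega)-5\delta(K)}4\Big\}.$$

We adapt the transport proof of the Brunn–Minkowski inequality (McCann, 1997). Here $K$ may have measure zero, so we map into it by a smoothed projection.

*Proof.* Let $\chi$ be the map of Lemma 7, which transports $\gamma$ to $\gamma(\cdot\mid\Omega)$, and let $J_0=\nabla\chi$. Since $\chi$ takes values in $\Omega$, we have $\mathbb E|\chi(G)-G|^2\ge\delta(\Omega)$.

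Let $\eta_0(g)=g-\operatorname{proj}_K(g)$. This map is 1-Lipschitz and is the gradient of the convex function $\operatorname{dist}^2(\cdot,K)/2$. Define
$$\eta(g)=\sqrt2\;\mathbb E\,\eta_0\big((g+G)/\sqrt2\big),\qquad J_1=\nabla\eta.$$
Then $g-\eta(g)\in\sqrt2K$, and $J_1$ is symmetric with $0\preceq J_1\preceq I$.

Let $\alpha_j$ be the squared $L^2(\gamma)$ norm of the degree-$j$ Hermite component of $\eta_0$, so that $\sum_j\alpha_j=\delta(K)$. Passing to $\eta$ multiplies that component by $2^{(1-j)/2}$. Therefore
$$\mathbb E|\eta(G)|^2+4\,\mathbb E\|J_1\|_F^2=\sum_{j\ge0}2^{1-j}(1+4j)\alpha_j\le5\delta(K).\tag{7}$$

The map $\Phi(g)=\{\chi(g)+g-\eta(g)\}/2$ is Lipschitz and monotone, with values in $\Omega'=\frac12\Omega+\frac1{\sqrt2}K$. Its Jacobian $J=(J_0+I-J_1)/2$ satisfies $0\prec J\preceq I$ almost everywhere. It is injective on the set where this holds. Indeed, $\Phi(g)=\Phi(g')$ makes $\langle\Phi,g'-g\rangle$ constant on the segment $[g,g']$, which contradicts $J(g)\succ0$ unless $g=g'$.

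The area formula, the identity in Lemma 7 and Jensen's inequality now give
$$\log\frac{\gamma(\Omega')}{\gamma(\Omega)}\ge\mathbb E\Big[\log\det J-\log\det J_0-\frac{|\Phi|^2-|\chi|^2}2\Big],$$
with all functions evaluated at $G$. By convexity of the square,
$$|\Phi|^2-|\chi|^2=|\Phi-G|^2-|\chi-G|^2+2\langle G,\Phi-\chi\rangle\le\frac{|\eta|^2-|\chi-G|^2}2+2\langle G,\Phi-\chi\rangle.$$
Gaussian integration by parts gives $\mathbb E\langle G,\Phi-\chi\rangle=\mathbb E\operatorname{tr}(J-J_0)$. Hence
$$\log\frac{\gamma(\Omega')}{\gamma(\Omega)}\ge\frac{\delta(\Omega)-\mathbb E|\eta|^2}4+\mathbb E\big[\log\det J-\log\det J_0-\operatorname{tr}(J-J_0)\big].\tag{8}$$

In an eigenbasis of $J$, let $u_i\in[0,1)$ be the eigenvalues of $I-J$, and let $v_i\in[0,1]$ be the diagonal entries of $J_1$. Note that $J-J_0=I-J-J_1$. By concavity of $\log\det$, the last integrand in (8) is at least
$$\operatorname{tr}\big[(J^{-1}-I)(J-J_0)\big]=\sum_i\frac{u_i(u_i-v_i)}{1-u_i}.$$
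Terms with $v_i\le u_i$ are nonnegative. If $v_i>u_i$, then $(v_i-u_i)/(1-u_i)\le v_i$, so the term is at least $-v_i^2$. The sum is therefore at least $-\|J_1\|_F^2$. Substituting in (8) and using (7) proves the lemma. ∎

Put $\tau(T)=D(T)-1$. This function is bounded, because $\mathcal R_1$ is Lipschitz. It also satisfies $\tau(xT)=\tau(T)$ for every real $x\ne0$.

We shall use the following closure property several times:
$$\text{if every limit point of every sequence }z_k\in K_k\text{ lies in }K,\text{ then }\delta(K)\le\liminf_k\delta(K_k).\tag{9}$$
It follows from $\operatorname{dist}(g,K)\le\liminf_k\operatorname{dist}(g,K_k)$ and Fatou's lemma.

**Lemma 4.** *For distinct tensors $T_1,\dots,T_J$, there are real numbers $y_1,\dots,y_J$ such that the sets*
$$\Omega_j=\{z:\ y_l\ge y_j+\langle z,T_l-T_j\rangle\text{ for all }l\}$$
*satisfy $\delta(\Omega_j)\le\tau(T_j)$ for every $j$.*

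These sets form a Laguerre tessellation. Gaussian measures conditioned on Laguerre cells also appear, for a different purpose, in Hua, Song and Tudose (2026).

*Proof.* We first show that for any $y_1,\dots,y_J$, at least one $j$ satisfies the bound.

The cells cover the space, and $\langle z-z',T_j-T_l\rangle\ge0$ whenever $z\in\Omega_j$ and $z'\in\Omega_l$. For fixed $m$, the sets $\partial\mathcal R_m(T_j)$ have the same monotonicity property. So do the sets $\frac12\Omega_j+\frac1{\sqrt2}\partial\mathcal R_m(T_j)$.

Two distinct members of a family with this property intersect inside a hyperplane. Thus $\sum_j\gamma(\Omega_j)=1$, and the measures of the Minkowski sums add up to at most one. Summing over cells of positive measure, Lemma 3 gives
$$\sum_j\gamma(\Omega_j)\exp\big\{[\delta(\Omega_j)-5\delta(\mathcal R_m,T_j)]/4\big\}\le1.$$
Multiply by $\pi_m$ and sum over $m$. Since $\sum_m\pi_me^{-5\delta(\mathcal R_m,T)/4}\ge e^{-\tau(T)/4}$, we get
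$$\sum_j\gamma(\Omega_j)\exp\big\{[\delta(\Omega_j)-\tau(T_j)]/4\big\}\le1.$$
Hence $\delta(\Omega_j)\le\tau(T_j)$ for some $j$.

Next, for $v$ in the probability simplex of $\mathbb R^J$, define
$$\Omega_j(v)=\{z:v_je^{\langle z,T_j\rangle}\ge v_le^{\langle z,T_l\rangle}\text{ for all }l\},\qquad F_j=\{v:\delta(\Omega_j(v))\le\tau(T_j)\}.$$
Each $F_j$ is closed by (9). Apply the first part to the points with $v_j>0$, taking $y_j=-\log v_j$. It shows that every $v$ lies in some $F_j$ with $v_j>0$.

By Lemma 9, some $v$ lies in all the $F_j$. Its coordinates are positive, since $v_j=0$ would make $\Omega_j(v)$ empty. Take $y_j=-\log v_j$. ∎

**Proof of (a).** The graph of $\tau$ is a separable metric space. Choose distinct $T_1,T_2,\dots$ such that the pairs $(T_j,\tau(T_j))$ are dense in it. For each $J$, apply Lemma 4 to the first $J$ points, normalizing $y_1=0$.

By Lemma 6(iii), each cell contains a point of norm at most $L=\sup\sqrt\tau$. Hence $|y_j-y_l|\le L|T_j-T_l|$. Along a diagonal subsequence in $J$, each $y_j$ converges to $f(T_j)$, for an $L$-Lipschitz function $f$ on the whole space.

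Let $\partial f(T)=\{z:f(A)\ge f(T)+\langle z,A-T\rangle\text{ for all }A\}$. Property (9) gives $\delta(\partial f(T_j))\le\tau(T_j)$ for each $j$. Any pair $(T,\tau(T))$ is a limit of pairs $(T_j,\tau(T_j))$, so a second application gives $\delta(\partial f(T))\le\tau(T)$ for all $T$. In particular, $\partial f$ is nowhere empty, and $f$ is convex.

The function $f_\infty(A)=\lim_{k\to\infty}f(kA)/k$ is finite and sublinear. Limit points of sequences $z_k\in\partial f(kT)$ lie in $\partial f_\infty(T)$. Since $\tau(kT)=\tau(T)$, property (9) gives $\delta(f_\infty,T)\le\tau(T)$.

Now $\mathcal R_0(A)=\{f_\infty(A)+f_\infty(-A)\}/2$ is a seminorm, and its subdifferential at $T$ contains $\{\partial f_\infty(T)-\partial f_\infty(-T)\}/2$. We have $\delta(-K)=\delta(K)$ and $\delta((K+K')/2)\le\{\delta(K)+\delta(K')\}/2$. Therefore $\delta(\mathcal R_0,T)\le\tau(T)$.

Finally, $\mathcal R=\mathcal R_0+\varepsilon|\cdot|$ is a norm with $\delta(\mathcal R,T)\le(\sqrt{\tau(T)}+\varepsilon)^2$. This is at most $D(T)$ once $2L\varepsilon+\varepsilon^2\le1$. ∎

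**Proof of (b).** Let $K=\partial\mathcal R(T)$, $h(\Delta)=\max_{z\in K}\langle z,\Delta\rangle$ and $\rho=\sqrt{D(T)}+\sqrt{2t}$. Then $\rho^2\le3\{D(T)+t\}$. For all $\Delta$ and $W$,
$$\mathcal R(T+\Delta)-\mathcal R(T)\ge h(\Delta)\ge-\rho|\Delta|,\qquad \langle W,\Delta\rangle\le h(\Delta)+\operatorname{dist}(W,K)|\Delta|,$$
where the lower bound on $h$ uses Lemma 6(iii).

*The noise.* Let $b=\nu\sigma c_u\sqrt n$. We claim that, with probability at least $1-2e^{-t}$,
$$\langle X^\top E,\Delta\rangle\le b'\{h(\Delta)+\rho|\Delta|\}\qquad\text{for all }\Delta\text{ and all }b'\ge b.\tag{10}$$
This is trivial if $\sigma=0$, so let $\sigma>0$. We may assume that $2t\le n$.

If $p\le q$, Lemma 6(i) gives $\sigma\|X\|_{\rm op}\le b$ with probability at least $1-e^{-t}$, and we condition on such an $X$. If $q<p$, it gives $c_u\|E\|_{\rm op}\le b$ with the same probability, and we condition on such an $E$.

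In either case, $X^\top E/b$ is conditionally a centered Gaussian tensor with covariance at most $I$. By Lemma 6(i), $\operatorname{dist}(X^\top E/b,K)\le\rho$ with conditional probability at least $1-e^{-t}$. This proves (10) for $b'=b$. Larger $b'$ are allowed because $h(\Delta)+\rho|\Delta|\ge0$.

*The design.* Let $\mathcal C=\{\Delta:h(\Delta)\le\rho|\Delta|\}$. We claim that, with probability at least $1-2e^{-t}$,
$$\|\Delta\|_n^2\ge c_\ell^2|\Delta|^2/2\qquad\text{for all }\Delta\in\mathcal C.\tag{11}$$
Write $\operatorname{vec}(X\Delta)=V_\Delta\xi$, where $\xi=\Sigma^{-1/2}\operatorname{vec}(X)$ is standard Gaussian and $V_\Delta$ is linear in $\Delta$. By (2), $\|V_\Delta\|_{\rm op}\le c_u|\Delta|$ and $\|V_\Delta\|_F^2\ge nc_\ell^2|\Delta|^2$.

On $\mathcal C_1=\{\Delta\in\mathcal C:\|V_\Delta\|_F^2=n\}$ we thus have $|\Delta|\le1/c_\ell$. It follows that
$$\mathbb E\sup_{\Delta\in\mathcal C_1}\langle G,\Delta\rangle\le\{\rho+\mathbb E\operatorname{dist}(G,K)\}/c_\ell\le2\rho/c_\ell.$$
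Apply Lemma 8 to $\{V_\Delta:\Delta\in\mathcal C_1\}$, with $\alpha=\sqrt n$, $\beta\le\kappa$, $\Gamma\le C\kappa\rho$ and $u=n/4$. Under the sample size condition, it gives $\|X\Delta\|_F^2\ge n/2$ on $\mathcal C_1$, except with probability $2e^{-cn/\kappa^2}\le2e^{-t}$. Homogeneity yields (11).

*The error.* Let $\Delta=\widehat T-T$. The optimality condition is $X^\top(Y-X\widehat T)/n\in\lambda\,\partial\mathcal R(\widehat T)$. Together with (10) for $b'=n\lambda/2$, it gives
$$\|\Delta\|_n^2\le\frac1n\langle X^\top E,\Delta\rangle-\lambda h(\Delta)\le\frac\lambda2\{\rho|\Delta|-h(\Delta)\}.$$
Thus $\Delta\in\mathcal C$ and $\|\Delta\|_n^2\le\lambda\rho|\Delta|$. By (11), $|\Delta|\le2\lambda\rho/c_\ell^2$, and (5) follows. ∎

**Proof of (c).** By chi-squared concentration, $\sigma\sqrt{nq}/2\le\|E\|_F\le2\sigma\sqrt{nq}$ except with probability $2e^{-t}$. On this event, (10) applies with $b'=\mu\|E\|_F/2$.

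The error $\Delta$ of any minimizer satisfies
$$\|E-X\Delta\|_F\le\|E\|_F-\mu h(\Delta).\tag{12}$$
If $E\ne0$, the left side is at least $\|E\|_F-\langle E,X\Delta\rangle/\|E\|_F$, so (10) gives $\Delta\in\mathcal C$. If $E=0$, this is immediate from (12).

Squaring (12) and using (10) and $|h(\Delta)|\le\rho|\Delta|$, we obtain
$$\|X\Delta\|_F^2\le2\mu\rho\|E\|_F|\Delta|+\mu^2\rho^2|\Delta|^2.$$
Since $\mu\le12c_u$, the sample size condition and (11) bound the last term by $\|X\Delta\|_F^2/2$. Hence $\|\Delta\|_n^2\le16\lambda_0\rho|\Delta|$, and we conclude as in (b). ∎

### 5.2 Proofs of the other results in Sections 2 and 3

**Proof of Lemma 1.** Split $\Delta=\Delta_{\mathcal A}+\Delta^\perp$ along $\mathcal A\oplus\mathcal A^\perp$. Then
$$\mathcal R(T+\Delta)-\mathcal R(T)\ge c_{\mathcal R}\mathcal R(\Delta^\perp)-\mathcal R(\Delta_{\mathcal A})\ge c_{\mathcal R}\mathcal R(\Delta)-2\sqrt{s(\mathcal A)}\,|\Delta|.$$
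The same lower bound holds for the directional derivative, which is the support function $h$ of $\partial\mathcal R(T)$. With probability at least $1/2$ we have $\mathcal R^*(G)\le2w$, and then
$$\operatorname{dist}\Big(G,\frac{2w}{c_{\mathcal R}}\partial\mathcal R(T)\Big)=\sup_{|\Delta|\le1}\Big\{\langle G,\Delta\rangle-\frac{2w}{c_{\mathcal R}}h(\Delta)\Big\}\le\frac{4w\sqrt{s(\mathcal A)}}{c_{\mathcal R}}.$$
Now apply Lemma 6(ii). ∎

**Proof of Lemma 2.** The subdifferential is the product of $\partial\mathcal R'(T)$ and the ball of radius $\sqrt{pq}$ in $\mathcal S^\perp$. The second factor contributes $\mathbb E(|G-PG|-\sqrt{pq})_+^2\le\operatorname{Var}|G-PG|\le1$. ∎

Theorem 2 follows from Lemma 6(ii) and the next lemma with $W=G$. The extra generality is needed for Theorem 4. Write $\mathrm{df}=\mathrm{df}(\mathbf r)$ and $d_*=\min_kd_k$.

**Lemma 5.** *Let $T\in\Theta(\mathbf r)$. Let $W$ be a random tensor such that $\mathbb P\{\langle W,B\rangle>\sqrt{2u}\}\le e^{-u}$ whenever $|B|\le1$ and $0<u\le a^2\mathrm{df}/8$. Then, with probability at least $1-e^{-d_*}$,*
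$$\operatorname{dist}(W,\partial\mathcal R_{\mathbf r}(T))\le(1+N2^{N+1})\,a\sqrt{\mathrm{df}}.$$

*Proof.* We construct a subgradient close to $W$. Because of (4), it needs to be tested only against tensors in $\Theta(\mathbf r)$.

*Step 1: blocks.* Let $\mathcal M_k(T)=U_k\Lambda_kV_k^\top$ be a compact singular value decomposition. Put $P_k=U_kU_k^\top$, $P_k^\perp=I-P_k$ and $P_{-k}=\bigotimes_{j\ne k}P_j$. Then $V_kV_k^\top\preceq P_{-k}$. Define the tensor $H_k$ by $\mathcal M_k(H_k)=U_kV_k^\top$.

If $\|F\|_{\rm op}\le1$, then $U_kV_k^\top+P_k^\perp F(I-V_kV_k^\top)$ has operator norm at most one. By duality,
$$\beta_k(A):=\|\mathcal M_k(A)\|_*-\langle H_k,A\rangle\ge\|P_k^\perp\mathcal M_k(A)(I-V_kV_k^\top)\|_*.$$

As in Yuan and Zhang (2016), for $S\subseteq\{1,\dots,N\}$ let $Q_S$ apply $P_k^\perp$ in the modes $k\in S$ and $P_k$ in the others. Define $Q_k'$ by $\mathcal M_k(Q_k'A)=P_k^\perp\mathcal M_k(A)(P_{-k}-V_kV_k^\top)$. Then
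$$\Pi=I-\sum_kQ_k'-\sum_{|S|\ge2}Q_S$$
is an orthogonal projection of rank at most $\mathrm{df}$, and $\Pi T=T$.

For $k\in S$ with $|S|\ge2$, both $Q_k'$ and $Q_S$ multiply $P_k^\perp\mathcal M_k(A)$ on the right by a projection that annihilates $V_k$. Hence
$$\|\mathcal M_k(Q_k'A)\|_*\le\beta_k(A),\qquad\|\mathcal M_k(Q_SA)\|_*\le\beta_k(A).\tag{13}$$

*Step 2: nets.* Let $\Psi$ be a tensor-valued multilinear map of at most $N+1$ arguments, taken from normed spaces of total dimension at most $L\le\mathrm{df}$. Suppose that $|\Psi|\le1$ on the product of the unit balls.

The product of $\frac1{2(N+1)}$-nets of these balls can be chosen with at most $(4N+5)^L$ points. By multilinearity, the supremum of $\langle W,\Psi\rangle$ over the balls is at most twice its maximum over the nets. Taking $u=a^2L/8$ shows that this supremum is at most $a\sqrt L$, except with probability $e^{-(N+3)L}$.

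We apply this to obtain three families of bounds.

1. $|\Pi W|\le a\sqrt{\mathrm{df}}$.
2. $\|\mathcal M_k(W)P_{-k}\|_{\rm op}\le a\sqrt{\mathrm{df}/r_k}$ for each $k$. Here the total dimension is at most $d_k+\prod_{j\ne k}r_j\le\mathrm{df}/r_k$.
3. Let $|S|\ge2$, and let $\ell\ge0$ be an integer with $r_{k\ell}:=\lfloor2^{-\ell}r_k\rfloor\ge1$ for all $k\in S$. Then $\langle W,B\rangle\le a\sqrt{2^{-\ell}\mathrm{df}}\,|B|$ for every $B$ that has mode-$k$ rank at most $r_{k\ell}$ for $k\in S$, and mode-$k$ fibers in the range of $P_k$ for $k\notin S$.

In the third family, the arguments of $\Psi$ are a Tucker core, in Frobenius norm, and the factors for $k\in S$, in operator norm. The other factors are fixed at $U_k$. The total dimension is at most
$$\prod_{k\in S}r_{k\ell}\prod_{k\notin S}r_k+\sum_{k\in S}r_{k\ell}d_k\le2^{-\ell}\mathrm{df}.$$

Every value of $L$ used is at least $d_*$, and for fixed $S$ these values form a geometric sequence. The total failure probability is therefore at most $2^{N+1}e^{-(N+3)d_*}\le e^{-d_*}$. Assume from now on that all the bounds hold.

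*Step 3: dyadic decomposition.* Fix $A\in\Theta(\mathbf r)$ and $|S|\ge2$, and let $B=Q_SA\in\Theta(\mathbf r)$. Let $\sigma_{k1}\ge\sigma_{k2}\ge\cdots$ be the singular values of $\mathcal M_k(B)$. Form $B_\ell$ by projecting each mode $k\in S$ of $B$ onto its leading $r_{k\ell}$ left singular vectors. Then $B_0=B$, and $B_\ell=0$ once one of these $r_{k\ell}$ vanishes.

Changing one projection at a time gives
$$|B_\ell-B_{\ell+1}|\le\sum_{k\in S}\Big(\sum_{r_{k,\ell+1}<i\le r_{k\ell}}\sigma_{ki}^2\Big)^{1/2}.$$
We also have
$$\sum_{\ell\ge0}\sqrt{2^{-\ell}r_k}\,\Big(\sum_{r_{k,\ell+1}<i\le r_{k\ell}}\sigma_{ki}^2\Big)^{1/2}\le4\sum_i\sigma_{ki}.$$
To see this, note that the left side is sublinear in the sequence, so it suffices to check $\sigma_{ki}=\mathbf 1\{i\le j\}$. In that case only levels with $2^{-\ell}r_k<2j$ contribute, and each contributes at most $2^{-\ell}r_k$.

Apply the third bound of Step 2 to each $B_\ell-B_{\ell+1}$, sum over $\ell$, and use (13). This gives
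$$\langle W,Q_SA\rangle\le4a\sum_{k\in S}\sqrt{\mathrm{df}/r_k}\;\beta_k(A).$$
The second bound and (13) give $\langle W,Q_k'A\rangle\le a\sqrt{\mathrm{df}/r_k}\,\beta_k(A)$. Summing over all blocks,
$$\langle(I-\Pi)W,A\rangle\le\sum_k\omega_k\beta_k(A)\qquad\text{for all }A\in\Theta(\mathbf r).\tag{14}$$

*Step 4: the subgradient.* Let $Z=\sum_k\omega_kH_k+(I-\Pi)W$. By (14), $\langle Z,A\rangle\le\mathcal N(A)$ on $\Theta(\mathbf r)$. By (4), $\langle Z,A\rangle\le\mathcal R_{\mathbf r}(A)$ for every $A$. Also $\langle Z,T\rangle=\mathcal N(T)=\mathcal R_{\mathbf r}(T)$. Thus $Z\in\partial\mathcal R_{\mathbf r}(T)$, and
$$|W-Z|\le|\Pi W|+\sum_k\omega_k\sqrt{r_k}\le(1+N2^{N+1})\,a\sqrt{\mathrm{df}}.\qquad∎$$

**Proof of Proposition 1.** Let $\|\cdot\|_s$ be the tensor spectral norm, which is dual to $\|\cdot\|_*$. A standard Gaussian $r\times r\times r$ tensor has expected spectral norm at most $C\sqrt r$ (RYC, Appendix B) and expected Frobenius norm at least $cr^{3/2}$. So some nonzero $T\in\Theta(r,r,r)$ satisfies $\|T\|_*\ge|T|^2/\|T\|_s\ge cr|T|$.

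Let $Z$ be a subgradient of $\tau\|\cdot\|_*$ at $T$. From $\langle Z,T\rangle=\tau\|T\|_*$ we get $|Z|\ge c\tau r$. Since $\|Z\|_s\le\tau$, each of its $d^2$ mode-1 fibers has length at most $\tau$, so $|Z|\le\tau d$. By Lemma 6(iii) and the triangle inequality,
$$\sqrt{\delta(\tau\|\cdot\|_*,T)}\ge\max\{c\tau r,\ d^{3/2}-\tau d\}.$$
Use the first term if $\tau\ge\sqrt d/2$, and the second otherwise. ∎

### 5.3 Proofs of the results in Section 4

**Proof of Theorem 3.** Consider all $\mathbf r$ and all sets $I_k\subseteq\{1,\dots,d_k\}$ of sizes $s_k\ge r_k$. For each choice, take the norm (4) on tensors supported in $I_1\times\cdots\times I_N$, and extend it by Lemma 2. Give it the weight $\prod_k2^{-r_k-s_k}\binom{d_k}{s_k}^{-1}$.

These weights sum to at most one. By Theorem 2, $D(T)\le C_N\mathrm{df}(\mathbf r,\mathbf s)$ on $\Theta(\mathbf r,\mathbf s)$. Since $\nu\le3$, Theorem 1 with $t=\mathrm{df}(\mathbf r,\mathbf s)$ gives (6).

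The lower bound is a standard argument (compare Zhang et al., 2020). The class contains the following subsets, to each of which we attach a number $L$.

- The tensors supported on a fixed $r_1\times\cdots\times r_N$ block form a subspace of dimension $L=\prod_kr_k$.
- Fix an $r_k$-dimensional subspace of $\bigotimes_{j\ne k}\mathbb R^{r_j}$. The tensors whose first $s_k$ mode-$k$ rows lie in it, with all other rows zero, form a subspace of dimension $L=r_ks_k$.
- A single mode-$k$ fiber can carry any $s_k$-sparse vector. Here $L=s_k\log(ed_k/s_k)$.

By the Varshamov–Gilbert bound and its sparse version, for every $\varepsilon>0$ each subset contains at least $\max\{3,e^{cL}\}$ points with pairwise distances in $[c\varepsilon,\varepsilon]$. The Kullback–Leibler divergences between the corresponding laws of $(X,Y)$ are at most $nc_u^2\varepsilon^2/(2\sigma^2)$.

Take $\varepsilon^2$ to be a small multiple of $\sigma^2L/(nc_u^2)$ and apply Fano's method (Tsybakov, 2009, Theorem 2.5). The largest of the $2N+1$ values of $L$ is at least $\mathrm{df}(\mathbf r,\mathbf s)/(2N+1)$, which proves the claim. ∎

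**Proof of Theorem 4.** Let $W=X^\top E/(2\sigma c_u\sqrt n)$ and $|B|\le1$. The eigenvalues $\theta_i$ of the covariance of $\operatorname{vec}(XB)/c_u$ are at most one and sum to at most $n$. Integrating first over $E$ gives, for $x^2\le2n$,
$$\mathbb Ee^{x\langle W,B\rangle}=\prod_i\Big(1-\frac{x^2\theta_i}{4n}\Big)^{-1/2}\le e^{x^2/4}.$$
Taking $x=\sqrt{2u}$ verifies the hypothesis of Lemma 5 for all $u\le n$, which suffices.

Thus (10) holds with $b=2\sigma c_u\sqrt n=n\lambda/2$ and $\rho=C_N\sqrt{\mathrm{df}}$, except with probability $e^{-d_*}$. By Theorem 2, the proof of (11) applies with this $\rho$ and $t=\mathrm{df}\ge d_*$. The last step in the proof of Theorem 1(b) completes the argument. ∎

## Appendix: Standard results

### A.1 Gaussian inequalities

The first lemma collects consequences of Gaussian concentration (Ledoux, 2001) and Jensen's inequality.

**Lemma 6.** *Let $K$ be nonempty, closed and convex.*

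*(i) If $f$ is convex and 1-Lipschitz, and $W$ is centered Gaussian with covariance at most $I$, then $\mathbb P\{f(W)>\mathbb Ef(G)+\sqrt{2t}\}\le e^{-t}$. For the operator norm on $n\times m$ matrices, $\mathbb Ef(G)\le\sqrt n+\sqrt m$.*

*(ii) If $\mathbb P\{\operatorname{dist}(G,K)\le x\}\ge1/2$, then $\delta(K)\le(x+1)^2$.*

*(iii) $\operatorname{dist}(0,K)\le\mathbb E\operatorname{dist}(G,K)\le\sqrt{\delta(K)}$.*

The next is Caffarelli's contraction theorem (Caffarelli, 2000; Fathi, Gozlan and Prod'homme, 2020), together with the change of variables formula of McCann (1997).

**Lemma 7.** *If $\Omega$ is closed and convex with $\gamma(\Omega)>0$, there is a 1-Lipschitz map $\chi$ into $\Omega$ that is the gradient of a convex function and transports $\gamma$ to $\gamma(\cdot\mid\Omega)$. Almost everywhere, $0\prec\nabla\chi\preceq I$ and*
$$\gamma(\Omega)=\det\nabla\chi(g)\,\exp\{(|g|^2-|\chi(g)|^2)/2\}.$$

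The third combines Theorem 3.1 of Krahmer, Mendelson and Rauhut (2014) with the majorizing measure theorem (Talagrand, 2014). Here $\gamma_2$ denotes Talagrand's functional.

**Lemma 8.** *For a set $\mathcal V$ of matrices, let $\alpha=\sup_{\mathcal V}\|V\|_F$, $\beta=\sup_{\mathcal V}\|V\|_{\rm op}$ and $\Gamma=\gamma_2(\mathcal V,\|\cdot\|_{\rm op})$. For standard Gaussian $\xi$ and $u>0$,*
$$\mathbb P\Big\{\sup_{V\in\mathcal V}\big|\|V\xi\|_2^2-\|V\|_F^2\big|\ge C(\Gamma^2+\Gamma\alpha+\alpha\beta)+u\Big\}\le2\exp\Big(-c\min\Big\{\frac{u^2}{\beta^2(\Gamma+\alpha)^2},\frac u{\beta^2}\Big\}\Big).$$
*If $\mathcal V=\{V_\Delta:\Delta\in\mathcal C_1\}$ with $\|V_\Delta-V_{\Delta'}\|_{\rm op}\le L|\Delta-\Delta'|$, then $\Gamma\le CL\,\mathbb E\sup_{\Delta\in\mathcal C_1}\langle G,\Delta\rangle$.*

### A.2 A covering lemma

**Lemma 9** (Knaster, Kuratowski and Mazurkiewicz, 1929). *Let $F_1,\dots,F_J$ be closed subsets of the probability simplex in $\mathbb R^J$. If every point $v$ of the simplex lies in some $F_j$ with $v_j>0$, then $\bigcap_jF_j\ne\emptyset$.*
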